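\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\mA}{{\mathbf A}}
\newcommand{\mG}{{\mathbf G}}
\newcommand{\mK}{{\mathbf K}}
\newcommand{\mR}{{\mathbf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

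\begin{document}

\title[Rotating and periodic points of the scattering operator]{On rotating and periodic points of the nonlinear Klein--Gordon scattering operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering operator $S$ of the defocusing Klein--Gordon equation
$$
\partial_t^2u-\Delta u+u+|u|^{p-2}u=0\quad\text{ in }\R^{1+d}
$$
is shown to have a nontrivial finite energy rotating point, $Sh=e^{i\theta}h$, for every $\theta\in(0,2\pi)$, and a real periodic point of every even minimal period. This holds for the cubic equation in dimension three and, in every dimension, for all $p$ strictly between the mass-critical and the conformal exponent. For the Schr\"odinger equation we prove that such points exist only at the conformal power, which answers a question of Carles and Maierhofer.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the nonlinear Klein--Gordon equation
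\begin{equation}\label{eq:kg}
\Box u+u+|u|^{p-2}u=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
where $\Box=\partial_t^2-\Delta$ and $u$ is real- or complex-valued. We set
$$
2_\ast:=\frac{2(d+2)}{d}\quad\text{and}\quad 2^\ast:=\frac{2(d+1)}{d-1}\quad(2^\ast:=\infty\text{ if }d=1),
$$
and assume one of the following conditions:
\begin{itemize}
\item[(S)] $d\geq1$ and $2_\ast<p<2^\ast$ (the subcritical case);
\item[(C)] $d=3$ and $p=4=2^\ast$ (the cubic case).
\end{itemize}
Let $\cH$ be the space of solutions of $\Box h+h=0$ with Cauchy data in $H^1\times L^2$. For each $h_-\in\cH$ there are a unique finite energy solution $u$ of \eqref{eq:kg} and a unique $h_+\in\cH$ such that
$$
\|(u-h_\pm)(t)\|_{H^1}+\|\partial_t(u-h_\pm)(t)\|_{L^2}\to0\quad\text{as }t\to\pm\infty.
$$
This is due to Brenner \cite{brenner}, Ginibre and Velo \cite{GV} and Nakanishi \cite{nakanishi}, after the work of Morawetz and Strauss \cite{MS} on the case (C). The map $S$: $h_-\mapsto h_+$ is the scattering operator. It preserves real-valued functions and commutes with multiplication by $e^{i\theta}$.

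We are interested in the dynamics of $S$, and in particular in its periodic points and its {\em rotating points}, i.e., the solutions $h\neq0$ of $Sh=e^{i\theta}h$. These describe waves that come out of the nonlinear interaction unchanged, up to a phase. Carles \cite{carles} proved that the scattering operator of
\begin{equation}\label{eq:nls}
i\partial_tu+\tfrac12\Delta u=|u|^{2\sigma}u
\end{equation}
has infinitely many rotating points for every angle when $\sigma=\frac2d$. His proof depends on the conformal invariance of this equation: the lens transform turns it into an autonomous equation, whose standing waves give the rotating points. Carles and Maierhofer \cite[Section 2.3]{CM} asked whether such points persist for other powers, where this invariance is lost, and their simulations suggest that they do not. The equation \eqref{eq:kg} is not conformally invariant for any $p$, and to our knowledge no nontrivial rotating or periodic point of its scattering operator was known. Our main result is the following.

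\begin{theorem}\label{thm:main}
Assume {\rm(S)} or {\rm(C)}.
\begin{itemize}
\item[(i)] For every $\theta\in(0,2\pi)$ there is $h\in\cH\setminus\{0\}$ with $Sh=e^{i\theta}h$.
\item[(ii)] For every integer $k\geq1$ there is a real-valued $h\in\cH$ with $S^kh=-h$ whose minimal period under $S$ is $2k$.
\end{itemize}
\end{theorem}

By (i), every integer greater than one is the minimal period of a complex periodic point, and $S$ has invariant circles with every irrational rotation number. In the subcritical case we also obtain a multiplicity result.

\begin{theorem}\label{thm:multiple}
Assume {\rm(S)} and $d\geq2$. For every $\theta\in(0,2\pi)$ there is a sequence $(h_\ell)_\ell\subset\cH$ with $Sh_\ell=e^{i\theta}h_\ell$, such that the associated solutions of \eqref{eq:kg} satisfy $\|u_\ell\|_{L^p(\R^{1+d})}\to\infty$. In particular, there are infinitely many rotating points of angle $\theta$ modulo Poincar\'e transformations and phases.
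\end{theorem}

In Section~\ref{sec:nls} we show by a short virial computation that the situation for \eqref{eq:nls} is the opposite one. There are no nontrivial rotating or periodic points when $\sigma\neq\frac2d$ (Theorem~\ref{thm:nls}), as predicted in \cite{CM}.

To prove Theorems~\ref{thm:main} and~\ref{thm:multiple}, we treat $h_+=e^{i\theta}h_-$ as a boundary condition at infinity. It selects a self-adjoint combination of the retarded and advanced propagators, and so leads to a dual variational problem in $L^{p'}(\R^{1+d})$. The dual method, together with its use for controlling minimal periods, goes back to Clarke and Ekeland \cite{CE}. For operators with $0$ in the continuous spectrum it was developed by Ev\'equoz and Weth \cite{EW}, who combined it with a nonvanishing property to solve the nonlinear Helmholtz equation; see also \cite{evequoz}, and \cite{mandel} for time-periodic waves.

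Two further difficulties arise here. The first is the noncompactness of the Lorentz group. For free waves it has been handled by bilinear restriction theory \cite{KSV,COSS}, but we have to deal with arbitrary space-time functions. In Section~\ref{sec:nonvanishing} we prove a nonvanishing property modulo the Poincar\'e group, which rests on an elementary lemma about sets with many small Lorentzian distances. The second difficulty occurs in the case (C), where maximizing sequences could concentrate to a solution of the massless equation. Concentration does occur for the $L^4$ Strichartz inequality, which has no extremizer \cite{quilodran}. In Section~\ref{sec:cubic} we exclude it by a strict inequality in the spirit of Brezis and Nirenberg \cite{BN}. A small mass $m$ produces a gain of order $m^2\log^2m$, which comes from the interaction between past and future null infinity.

\section{Some preliminary results}\label{sec:prelim}
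We write $n=d+1$, $z=(t,x)$ and $q(z)=t^2-|x|^2$. The identity component of the Poincar\'e group is denoted by $\cP$, and $B_R$ is the Euclidean ball of radius $R$ centered at $0$. Unless otherwise indicated, $\|\cdot\|_r$ is the norm of $L^r(\R^n)$ and $\la\cdot,\cdot\ra$ is the Hermitian $L^2(\R^n)$-pairing. For $\C^k$-valued functions we let $\|v\|_r^r=\sum_i\|v_i\|_r^r$. With $p'=\frac{p}{p-1}$, the maps
$$
\cN(u)=|u|^{p-2}u\quad\text{and}\quad\cN^{-1}(v)=|v|^{p'-2}v
$$
act on each component separately.

We use a mass parameter $m$, which equals $1$ in the case (S) and may be any number $m\geq0$ in the case (C). Setting $D_m=(m^2-\Delta)^{1/2}$, we define the retarded propagator by
$$
\mR_mv(t)=\int_{-\infty}^t\frac{\sin((t-s)D_m)}{D_m}v(s)\,ds.
$$
Its adjoint $\mA_m$ is the advanced propagator, and both commute with $\cP$. The estimates of Strichartz \cite{strichartz} and their duals give
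\begin{equation}\label{eq:strichartz}
\|\mR_mv\|_p+\|D_m^{1/2}\mR_mv\|_{L^\infty_tL^2_x}+\|D_m^{-1/2}\partial_t\mR_mv\|_{L^\infty_tL^2_x}\leq C\|v\|_{p'},
\end{equation}
and likewise for $\mA_m$. In the case (C) the constant does not depend on $m$, because
\begin{equation}\label{eq:scaling}
\mR_m\bigl(m^3v(m\,\cdot)\bigr)=m(\mR_1v)(m\,\cdot),\qquad m>0.
\end{equation}
By \eqref{eq:strichartz} and the Aubin--Lions lemma, we have the following local compactness property.
\begin{itemize}
\item[(LC)] If $(m_\nu)_\nu$ is bounded and $(v_\nu)_\nu$ is bounded in $L^{p'}$, then $(\mR_{m_\nu}v_\nu)_\nu$ and $(\mA_{m_\nu}v_\nu)_\nu$ are precompact in $L^2_{\rm loc}(\R^n)$.
\end{itemize}
For $d=3$ we shall also use the classical formulas
\begin{align}
\mR_0v(t,x)&=\frac1{4\pi}\int_{\R^3}\frac{v(t-|y|,x+y)}{|y|}\,dy,\label{eq:kirchhoff}\\
(\mR_m-\mR_0)v(z)&=-\frac{m^2}{8\pi}\int_{z-z'\in\cC}\Theta\bigl(m^2q(z-z')\bigr)v(z')\,dz'.\label{eq:bessel}
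\end{align}
Here $\cC=\{t>|x|\}$ and $\Theta(s)=2J_1(\sqrt s)/\sqrt s$, where $J_1$ is the Bessel function. Thus $\Theta(0)=1$ and $|\Theta(s)|\leq C(1+s)^{-3/4}$ for $s\geq0$.

We call a unitary $k\times k$ matrix $U$ {\em admissible} if it has exactly one nonzero entry in each row and $1-U$ is invertible. Such a matrix commutes with $\cN$. Setting $\beta=(1-U)^{-1}$ and $\alpha=-U\beta$, we have
\begin{equation}\label{eq:alphabeta}
\alpha+\beta=1\quad\text{and}\quad\alpha^\ast=\beta.
\end{equation}
Hence the operator
$$
\mK_m:=-(\alpha\mR_m+\beta\mA_m):\ L^{p'}(\R^n,\C^k)\to L^p(\R^n,\C^k)
$$
is symmetric, and
\begin{equation}\label{eq:form}
\la\mK_mv,v\ra=-2\re\la\alpha\mR_mv,v\ra.
\end{equation}
We omit the index $m$ when $m=1$. The dual functional
$$
J(v)=\frac1{p'}\|v\|_{p'}^{p'}-\frac12\la\mK v,v\ra
$$
is of class $C^1$ on $L^{p'}(\R^n,\C^k)$, and its critical points are the solutions of $v=\cN(\mK v)$.

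\begin{lemma}\label{lem:crit}
Let $v\neq0$ be a critical point of $J$. Then the components of $u=\mK v$ are finite energy solutions of \eqref{eq:kg}, and the vector $h\in\cH^k$ of their incoming states satisfies $h\neq0$ and $Sh_i=(Uh)_i$ for $1\leq i\leq k$.
\end{lemma}
\begin{proof}
We first show that $u\in W^{1,p}(\R^n)$. Fix $e\in\R^n$, let $u_s=u(\cdot+se)$ and $\lambda_s=\|u_s-u\|_p$, and suppose that $\lambda_s/|s|\to\infty$ along a sequence $s\to0$. The functions $w_s=(u_s-u)/\lambda_s$ have norm $1$ in $L^p$ and tend to $0$ in the sense of distributions. Moreover $w_s=\mK f_s$, where
$$
f_s=\frac{\cN(u_s)-\cN(u)}{\lambda_s},\qquad|f_s|\leq C(|u|+|u_s|)^{p-2}|w_s|.
$$
Hence $(f_s)$ is bounded in $L^{p'}$, and (LC) gives $w_s\to0$ in $L^2_{\rm loc}$. The weights $(|u|+|u_s|)^{p-2}$ converge in $L^{p/(p-2)}$. Up to an arbitrarily small error in this norm, they can thus be replaced by a fixed bounded function with compact support. Since $p'<2$, we obtain $f_s\to0$ in $L^{p'}$, and so $w_s\to0$ in $L^p$, a contradiction.

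Therefore $u\in W^{1,p}$ and $v=\cN(u)\in W^{1,p'}$. Applying \eqref{eq:strichartz} to $v$, to $\nabla_xv$ and to their restrictions to time intervals, we see that $\mR v$ and $\mA v$ belong to $C(\R,H^{3/2})\cap C^1(\R,H^{1/2})$. We also see that their Cauchy data tend to $0$ in $H^{3/2}\times H^{1/2}$ as $t\to-\infty$ and as $t\to+\infty$, respectively. In particular $H:=\mR v-\mA v\in\cH^k$, and \eqref{eq:alphabeta} yields
$$
u=\beta H-\mR v=U\beta H-\mA v.
$$
So the components of $u$ solve \eqref{eq:kg}, with incoming states $h=\beta H$ and outgoing states $Uh$. Finally $h\neq0$, since $u\neq0$.
\end{proof}

From now on we work in $X=L^{p'}(\R^n,\C^k)$ or, if $U$ is real and real solutions are sought, in $X=L^{p'}(\R^n,\R^k)$. Let
$$
\Lambda:=\sup_{v\in X\setminus\{0\}}\frac{\la\mK v,v\ra}{\|v\|_{p'}^2}<\infty.
$$
On functions with $\widehat v\in C_c^\infty(\{q>1\})$, the operator $\mK$ is the Fourier multiplier $(q-1)^{-1}$. Hence $\Lambda>0$. A critical point $v\in X\setminus\{0\}$ satisfies $\|v\|_{p'}^{p'}=\la\mK v,v\ra$, and therefore
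\begin{equation}\label{eq:lower}
\|v\|_{p'}^{2-p'}\geq\Lambda^{-1}.
\end{equation}
We call it a {\em ground state} if equality holds. Ekeland's variational principle, applied to the above quotient, gives after normalization a sequence $(v_\nu)_\nu\subset X$ such that
\begin{equation}\label{eq:PS}
\|v_\nu\|_{p'}^{2-p'}=\Lambda^{-1}\quad\text{and}\quad\|\cN^{-1}(v_\nu)-\mK v_\nu\|_p\to0.
\end{equation}

\section{A nonvanishing property modulo the Poincar\'e group}\label{sec:nonvanishing}
All functions in this section are scalar. Our aim is the following result.

\begin{theorem}\label{thm:nonvanishing}
Assume {\rm(S)} or {\rm(C)}. For every $\delta>0$ there exist $R,\zeta>0$ with the following property. If $\|v\|_{p'},\|w\|_{p'}\leq1$ and $|\la\mR v,w\ra|\geq\delta$, then there are $g\in\cP$ and $m\in(0,R]$, with $m=1$ in the case {\rm(S)}, such that $\tilde v(z)=m^{n/p'}v(g(mz))$ satisfies
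\begin{equation}\label{eq:nonvanishing}
\bigl|\{z\in B_R\,:\,|\tilde v(z)|\geq\zeta\}\bigr|\geq\zeta.
\end{equation}
\end{theorem}

We begin with two geometric lemmas. In them, the constants implied by $\lesssim$ depend only on the dimension and on $M\geq1$. The first one is also valid for $d=0$.

\begin{lemma}\label{lem:ellipsoid}
Let $P\subset\R^{1+d}$ be an ellipsoid with center $z_0$ such that $|q(z-z_0)|\leq M$ on $P$. Then $|P|\lesssim1$. If moreover $|P|\geq1/M$, then $P\subset g(B_R)$ for some $g\in\cP$ and $R\lesssim1$.
\end{lemma}
\begin{proof}
Write $P=z_0+L(B_1)$ and let $\eta$ be the matrix of $q$. The symmetric matrix $L^T\eta L$ has norm at most $M$, so $|\det L|\lesssim1$. If $|\det L|\gtrsim1$, all its eigenvalues have modulus comparable to $1$. Since it has the same signature as $\eta$, it then equals $H^T\eta H$ with $\|H\|\lesssim1$. Thus $LH^{-1}\in O(1,d)$ and $P\subset z_0+LH^{-1}(B_{\|H\|})$. Composing $LH^{-1}$ with coordinate reflections, which preserve balls, we obtain $g\in\cP$.
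\end{proof}

In the next proof we trap two sets with many incidences in convex bodies. This idea appears in Christ's study of Radon-like transforms \cite{christ}. We use the following estimate of Gressman \cite{gressman}: for measurable $F\subset\R^n$, $y_0\in\R^n$ and $s>0$,
\begin{equation}\label{eq:gressman}
\bigl|\{(y_1,\dots,y_n)\in F^n:|\det(y_1-y_0,\dots,y_n-y_0)|<s\}\bigr|\leq C_ns|F|^{n-1}.
\end{equation}

\begin{lemma}\label{lem:distances}
Let $E,F\subset\R^n$ be measurable with $|E||F|\leq M$, and suppose that
$$
\Gamma=\{(z,y)\in E\times F\,:\,|q(z-y)|\leq M\}
$$
has measure at least $1/M$. Then $|F|\gtrsim1$, and $|E\cap g(B_R)|\gtrsim1$ for some $g\in\cP$ and $R\lesssim1$.
\end{lemma}
\begin{proof}
Let $F_z=\{y:(z,y)\in\Gamma\}$, and let $E^\ast$ be the set of $z\in E$ with $|F_z|\geq|\Gamma|/(2|E|)$. Then $|E^\ast|\gtrsim|E|$, and $|F_z|\gtrsim|F|$ for $z\in E^\ast$. For these $z$, \eqref{eq:gressman} shows that at least half of the tuples $(y_0,\dots,y_n)\in F_z^{n+1}$ satisfy
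$$
|\det(y_1-y_0,\dots,y_n-y_0)|\gtrsim|F|.
$$
By Fubini's theorem, there is one tuple with this property for which the set $E'=\{z\in E^\ast:y_0,\dots,y_n\in F_z\}$ has measure $\gtrsim|E|$. The $n$ functions $z\mapsto q(z-y_i)-q(z-y_0)$ are affine, their Jacobian has modulus $\gtrsim|F|$, and they are bounded by $2M$ on $E'$. Hence $E'$ lies in an ellipsoid $P$ with $|P|\lesssim1/|F|$.

Since $|\Gamma\cap(E'\times F)|\gtrsim|E'||F|\gtrsim1$, the same argument applies to the pair $(F,E')$. It gives a set $F'\subset F$, contained in an ellipsoid $P'$ with $|P'|\lesssim1/|E'|$, such that
\begin{equation}\label{eq:chain}
1\lesssim|\Gamma\cap(E'\times F')|\leq|E'||F'|\leq|P||P'|\lesssim1.
\end{equation}
So the quadratic polynomial $q(z-y)$ is bounded by $M$ on a fixed proportion of $P\times P'$. It follows that $|q(z-y)|\lesssim1$ on all of $P\times P'$. Indeed, an affine change of variables reduces this claim to a product of unit balls. There it follows by compactness, since a nonzero polynomial vanishes only on a null set.

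If $z_0$ is the center of $P$, $z_0+\xi\in P$ and $y\in P'$, then
$$
2|q(\xi)|=|q(z_0+\xi-y)+q(z_0-\xi-y)-2q(z_0-y)|\lesssim1.
$$
Lemma~\ref{lem:ellipsoid} gives $|P|\lesssim1$, and in the same way $|P'|\lesssim1$. By \eqref{eq:chain} we get $|E'|\gtrsim1$ and $|F'|\gtrsim1$. The second part of Lemma~\ref{lem:ellipsoid}, applied to $P$, finishes the proof.
\end{proof}

Next we decompose $\mG_m:=\frac12(\mR_m+\mA_m)$ for $m>0$. This operator is the Fourier multiplier ${\rm p.v.}\,(m^2-q)^{-1}$. Choose a real, even Schwartz function $\rho$ with $\rho(0)=1$ whose Fourier transform is supported in $\{1\leq|s|\leq2\}$. Then
$$
\frac{\rho(y)-\rho(2y)}{y}=\int_\R\vartheta(s)e^{isy}\,ds
$$
for a smooth odd function $\vartheta$ supported in $\{1\leq|s|\leq4\}$. Define
$$
T_j=\int_\R\vartheta(2^{-j}s)\,e^{is(\Box+m^2)}\,ds,\qquad j\in\Z.
$$
The symbols telescope, so that $\la\mG_mf,f'\ra=\sum_j\la T_jf,f'\ra$ for Schwartz functions $f,f'$. The group $e^{is\Box}$ is unitary on $L^2(\R^n)$ and has the convolution kernel $c_\pm|s|^{-n/2}e^{iq(z)/4s}$ for $\pm s>0$. Therefore
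\begin{equation}\label{eq:Tj}
\|T_j\|_{L^2\to L^2}\lesssim2^j,\qquad|T_j(z)|\lesssim2^{j(1-\frac n2)}\bigl(1+2^jm^2+2^{-j}|q(z)|\bigr)^{-\frac12},
\end{equation}
where $T_j(z)$ is the kernel. To see the second bound, replace $s$ by $2^js$. The phase becomes $As+B/(4s)$ with $A=2^jm^2$ and $B=2^{-j}q(z)$. Use van der Corput's second derivative test if $|B|\geq A$, and integrate by parts otherwise.

In both cases (S) and (C), \eqref{eq:Tj} gives $|T_j(z)|\lesssim2^{-j/2}$ for $j\geq0$. The expansion of $\la\mG_mf,f'\ra$ thus extends by density to $f,f'\in L^1\cap L^2$. The bounds in the next lemma are of a known type (see \cite{strichartz,JKL}), and we include their short proof.

\begin{lemma}\label{lem:restricted}
Let $|f|\leq1_E$ and $|f'|\leq1_F$, where $E$ and $F$ have finite measure.
\begin{itemize}
\item[(i)] In the case {\rm(S)}, $|\la\mG_1f,f'\ra|\leq C_r(|E||F|)^{1/r'}$ for all $r\in(2_\ast,2^\ast)$.
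\item[(ii)] In the case {\rm(C)}, $|\la\mG_mf,f'\ra|\leq C|E|^{5/6}|F|^{2/3}$ for all $m>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\tau=1-\frac2r$, so that $\frac2{n+1}<\tau<\frac2n$. A weighted geometric mean of the two bounds in \eqref{eq:Tj} gives
$$
|\la T_jf,f'\ra|\lesssim2^{j(1-n\tau/2)}(1+2^j)^{-\tau/2}(|E||F|)^{1/r'},
$$
which is summable over $j\in\Z$.

(ii) The operator $T_j^\ast T_j$ is the integral of $e^{is(\Box+m^2)}$ against a function of $s$ bounded by $C2^j$. Since $n=4$, we find
$$
\|T_jf\|_2^2\lesssim2^j\int_\R\min\{|E|,s^{-2}|E|^2\}\,ds\lesssim2^j|E|^{3/2}.
$$
Hence $|\la T_jf,f'\ra|\lesssim\min\{2^{j/2}|E|^{3/4}|F|^{1/2},\,2^{-j}|E||F|\}$, and summation over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
The implied constants now depend on $d$, $p$ and $\delta$.

{\bf Step 1}: We pass from $\mR$ to $\mG_1$, using the decomposition of Christ and Kiselev \cite{CK}. Bisect the time axis repeatedly into intervals of equal mass for the density $\int(|v|^{p'}+|w|^{p'})\,dx$. Then $\la\mR v,w\ra$ is the sum of the terms $\la\mR(1_Iv),1_{I'}w\ra$, where $I$ and $I'$ are the earlier and the later half of a bisected interval. Indeed, by \eqref{eq:strichartz}, both the terms of the $\ell$-th generation and the diagonal terms remaining after it contribute $O(2^{\ell(1-2/p')})$, and $p'<2$. The same bound shows that one of the terms has modulus $\gtrsim1$. This term equals $2\la\mG_1(1_Iv),1_{I'}w\ra$. Replacing $v,w$ by $1_Iv,1_{I'}w$, we may assume that $|\la\mG_1v,w\ra|\gtrsim1$.

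{\bf Step 2}: We reduce to one pair of level sets. As in \cite[Lemma 5.1]{KT}, write
$$
v=\sum_{i\in\Z}a_i2^{-i/p'}f_i,\qquad w=\sum_{l\in\Z}b_l2^{-l/p'}f'_l.
$$
Here the $f_i$ have disjoint supports of measure at most $2^i$, $|f_i|\leq1$, $a_i\geq0$ and $\sum_ia_i^{p'}\lesssim1$, and similarly for $w$. (One takes $a_i=2^{i/p'}v^\ast(2^i)$, where $v^\ast$ is the decreasing rearrangement.) Let $c_{il}=2^{-(i+l)/p'}|\la\mG_1f_i,f'_l\ra|$. We apply Lemma~\ref{lem:restricted}(i) with $r$ on either side of $p$, or Lemma~\ref{lem:restricted}(ii) together with the symmetry of $\mG_1$. This gives $\eps>0$ such that
$$
c_{il}\lesssim2^{-\eps|i+l|}\ \text{ in the case (S)},\qquad c_{il}\lesssim2^{-\eps|i-l|}\ \text{ in the case (C)}.
$$
Young's inequality yields $\sum_{i,l}(c_{il}a_ib_l)^{p'/2}\lesssim1$, whereas $\sum_{i,l}c_{il}a_ib_l\gtrsim1$. Since $p'<2$, one term of the last sum is $\gtrsim1$. For this term we have $a_i\gtrsim1$ and $c_{il}\gtrsim1$. By Lemma~\ref{lem:restricted}, the bound on $c_{il}$ survives if we discard the part of $f_i$ where $|f_i|$ is below a small constant.

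In the case (S) we have $|i+l|\lesssim1$, and we set $m=1$. In the case (C) we rescale by \eqref{eq:scaling} with $m=2^{(i+l)/8}$. Either way we obtain $\lambda>0$, sets $E,F$ and functions $|f|\leq1_E$, $|f'|\leq1_F$ such that
$$
|E|\lesssim\lambda,\qquad|F|\lesssim\lambda^{-1},\qquad|\la\mG_mf,f'\ra|\gtrsim1,
$$
and such that $m^{n/p'}|v(mz)|\gtrsim\lambda^{-1/p'}$ for $z\in E$.

{\bf Step 3}: By \eqref{eq:Tj}, $|\la T_jf,f'\ra|\lesssim2^{-|j|/2}$. Hence $|\la T_jf,f'\ra|\gtrsim1$ for some $|j|\lesssim1$, and the kernel bound gives
$$
\int_E\int_F\bigl(1+m^2+|q(z-y)|\bigr)^{-1/2}\,dy\,dz\gtrsim1.
$$
As $|E||F|\lesssim1$, it follows that $m\lesssim1$ and that Lemma~\ref{lem:distances} applies with $M\lesssim1$. From $|F|\gtrsim1$ we get $\lambda\lesssim1$. Thus $m^{n/p'}|v(m\,\cdot)|\gtrsim1$ on $E\cap g(B_R)$, a set of measure $\gtrsim1$. Since dilations normalize $\cP$, this proves \eqref{eq:nonvanishing}.
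\end{proof}

\section{Existence of rotating and periodic points}\label{sec:existence}
We now apply Theorem~\ref{thm:nonvanishing} to the sequence \eqref{eq:PS}. The passage from nonvanishing to a ground state, by local convergence and lower semicontinuity, is carried out as for the Helmholtz equation in \cite[Lemma 2.2 and Section 4]{evequoz}.

\begin{lemma}\label{lem:alternative}
Let $U$ be admissible. Either $J$ has a ground state in $X$, or {\rm(C)} holds and there is $v\in X\setminus\{0\}$ with $v=\cN(\mK_0v)$ and $\|v\|_{p'}^{2-p'}\leq\Lambda^{-1}$.
\end{lemma}
\begin{proof}
Let $(v_\nu)_\nu$ satisfy \eqref{eq:PS}. Then $\la\mK v_\nu,v_\nu\ra$ has a positive limit. By \eqref{eq:form}, Theorem~\ref{thm:nonvanishing} applies, after normalization, to some pair of components of $v_\nu$. Transforming $v_\nu$ accordingly does not change its norm. We may therefore assume that $v_\nu$ satisfies \eqref{eq:nonvanishing} and that
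$$
\cN^{-1}(v_\nu)-\mK_{m_\nu}v_\nu\to0\text{ in }L^p,\qquad m_\nu\to m\geq0,\qquad v_\nu\weakto v\text{ in }X.
$$
If $m>0$, we undo the dilations, which only changes $R$ and $\zeta$. So either $m_\nu=m=1$ for all $\nu$, or (C) holds and $m=0$.

We claim that $\mK_{m_\nu}v_\nu\weakto\mK_mv$ in $L^p$. Only the case $m=0$ needs a proof. By symmetry, it suffices to show that $\mK_{m_\nu}\psi\to\mK_0\psi$ in $L^4$ for $\psi\in C_c^\infty$. By \eqref{eq:bessel} we have convergence in $L^\infty$, so a uniform bound in weak $L^3$ is enough. Lemma~\ref{lem:restricted}(ii) gives this bound for $\mG_{m_\nu}\psi$. On each side of a time slab containing the support of $\psi$, the functions $\mR_{m_\nu}\psi$ and $\mA_{m_\nu}\psi$ equal $0$ or $2\mG_{m_\nu}\psi$. Inside the slab they are uniformly bounded and supported in a fixed compact set. This proves the claim.

By (LC), a subsequence of $\mK_{m_\nu}v_\nu$ converges almost everywhere to $\mK_mv$. Along a further subsequence, $v_\nu\to\cN(\mK_mv)$ almost everywhere. This limit coincides with the weak limit $v$, and it is nonzero by \eqref{eq:nonvanishing} and Egorov's theorem. Moreover $\|v\|_{p'}^{2-p'}\leq\Lambda^{-1}$. If $m=1$, then $v$ is a ground state by \eqref{eq:lower}.
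\end{proof}

The second alternative is ruled out by Proposition~\ref{prop:strict} below, whose proof does not use the present section. Hence a ground state exists for every admissible $U$, in both cases (S) and (C).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Take $k=1$ and $U=e^{i\theta}$, and apply Lemma~\ref{lem:crit} to a ground state.

(ii) Let $U(y_1,\dots,y_k)=(y_2,\dots,y_k,-y_1)$ and $X=L^{p'}(\R^n,\R^k)$, and write $\Lambda_k$ for $\Lambda$. Since $U^k=-1$, the matrix $U$ is admissible and $\beta=\frac12(1+U+\dots+U^{k-1})$. Thus $\beta_{ij}=\frac12$ for $j\geq i$ and $\beta_{ij}=-\frac12$ for $j<i$, which means that
\begin{equation}\label{eq:Kk}
(\mK v)_i=-\mG_1v_i+\frac12(\mR-\mA)\Bigl(\sum_{j>i}v_j-\sum_{j<i}v_j\Bigr).
\end{equation}
Extending vectors by zero components, we see that $\Lambda_{k'}\leq\Lambda_k$ for $k'\leq k$.

Let $v$ be a ground state and let $h$ be given by Lemma~\ref{lem:crit}. Then $h_i=S^{i-1}h_1$ and $S^kh_1=-h_1\neq0$. The minimal period of $h_1$ divides $2k$ but not $k$. It is therefore equal to $2k'$ with $k/k'$ an odd integer, and $S^{k'}h_1=-h_1$.

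Suppose that $k'<k$. Since $S$ is odd, we have $h_{i+k'}=-h_i$, and so $v_{i+k'}=-v_i$, for $i\leq k-k'$. As $k/k'$ is odd, this gives $\sum_{j>k'}v_j=0$. By \eqref{eq:Kk}, $v'=(v_1,\dots,v_{k'})$ is then a nontrivial critical point for the problem with $k'$ components. Now \eqref{eq:lower} yields
$$
\Lambda_{k'}^{-1}\leq\|v'\|_{p'}^{2-p'}<\|v\|_{p'}^{2-p'}=\Lambda_k^{-1},
$$
which contradicts $\Lambda_{k'}\leq\Lambda_k$. Hence $k'=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
Take $k=1$ and $U=e^{i\theta}$. Write $z=(z',z'')$, where $z''=(x_1,x_2)$ and $z'=(t,x_3,\dots,x_d)$ belongs to the Minkowski space $W=\R^{1+(d-2)}$. Let $\varrho_\phi$ be the rotation of $z''$ by the angle $\phi$. For $\ell\in\N$, let
$$
X_\ell=\{v\in L^{p'}(\R^n)\,:\,v\circ\varrho_\phi=e^{i\ell\phi}v\text{ for all }\phi\}.
$$

We claim that for $v\in X_\ell$ the map $g$ in Theorem~\ref{thm:nonvanishing} can be chosen to act on $z'$ only, with new constants $R,\zeta$ that do not depend on $\ell$. The set $E=\{|v|\geq\zeta\}$ is a union of circles $\{\varrho_\phi z\}_\phi$, and it satisfies $|E|\lesssim1$ and $|E\cap g(B_R)|\geq\zeta$. Hence there is a set $E'\subset E\cap g(B_R)$ with $|E'|\geq\zeta/2$ such that, for each $z\in E'$, we have $|g^{-1}(\varrho_\phi z)|\leq R$ on a set of angles of measure $\gtrsim1$. Now $g^{-1}(\varrho_\phi z)$ is a trigonometric polynomial of degree one in $\phi$. It is therefore bounded for all $\phi$ by some $R'\lesssim1$, and so is its mean $g^{-1}(z',0)$.

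Since $|q(y-y')|\leq4R'^2$ for $y,y'\in g(B_{R'})$, we obtain
$$
E'\subset P\times\{|z''|\leq2R'\},\quad\text{where }P=W\cap g(B_{R'}).
$$
In particular the ellipsoid $P\subset W$ has volume $\gtrsim1$. Lemma~\ref{lem:ellipsoid}, applied in $W$, proves the claim.

The maps $\mK$ and $\cN^{-1}$ preserve the symmetry defining $X_\ell$, and $X_\ell$ contains nonzero functions with $\widehat v\in C_c^\infty(\{q>1\})$. So there is a sequence as in \eqref{eq:PS} with $X_\ell$ in place of $X$. By the claim, the proof of Lemma~\ref{lem:alternative} can be carried out within $X_\ell$, and it gives a critical point $v_\ell\in X_\ell\setminus\{0\}$ of $J$.

Suppose that a subsequence of $(v_\ell)_\ell$ is bounded. By \eqref{eq:lower}, the numbers $\la\mK v_\ell,v_\ell\ra=\|v_\ell\|_{p'}^{p'}$ are bounded away from $0$. The same proof then yields transforms $\tilde v_\ell\in X_\ell$ with a nonzero weak limit along a subsequence. This is impossible, because every angular Fourier component of such a limit vanishes. Hence $u_\ell=\mK v_\ell$ satisfies $\|u_\ell\|_p^p=\|v_\ell\|_{p'}^{p'}\to\infty$, and Lemma~\ref{lem:crit} completes the proof.
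\end{proof}

\section{The cubic problem in dimension three}\label{sec:cubic}
We now assume (C), so that $p'=\frac43$, and fix an admissible matrix $U$. The following strict inequality remains to be proven.

\begin{proposition}\label{prop:strict}
If $v\in X\setminus\{0\}$ solves $v=\cN(\mK_0v)$, then $\|v\|_{4/3}^{2/3}>\Lambda^{-1}$.
\end{proposition}

We use the Penrose compactification, which is a standard tool for the massless cubic equation (see e.g.\ \cite{BSZ}). Let $a=t+|x|$, $b=t-|x|$, $\omega=x/|x|$ and $\la a\ra=(1+a^2)^{1/2}$, and set
$$
T=\arctan a+\arctan b,\qquad\chi=\arctan a-\arctan b,\qquad\Omega=\frac2{\la a\ra\la b\ra}.
$$
Reading $(\chi,\omega)$ as polar coordinates on $S^3$, we identify $\R^{1+3}$ with the subset $D=\{|T|+\chi<\pi\}$ of $\R\times S^3$. The volume element of the cylinder is $\Omega^4dz$, and
$$
\Box(\Omega\Phi)=\Omega^3\cL\Phi,\quad\text{where }\cL=\partial_T^2-\Delta_{S^3}+1.
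$$
Thus $V\mapsto\Omega^3V$ and $\Phi\mapsto\Omega\Phi$ are isometries from $L^{4/3}(D)$ and $L^4(D)$ onto $L^{4/3}(\R^4)$ and $L^4(\R^4)$, respectively.

Let $\gamma(T,\chi,\omega)=(T+\pi,\pi-\chi,-\omega)$ be the composition of the time shift by $\pi$ with the antipodal map. The sets $\gamma^j(D)$, $j\in\Z$, are disjoint and cover the cylinder up to a null set. Spherical harmonics of degree $\ell$ have parity $(-1)^\ell$ and oscillate with frequency $\ell+1$. Consequently,
\begin{equation}\label{eq:anti}
\cL H=0\quad\text{implies}\quad H\circ\gamma=-H.
\end{equation}
We call a $\C^k$-valued function or distribution $\Phi$ on the cylinder {\em twisted} if $\Phi\circ\gamma=-U\Phi$. Every function on $D$ has a unique twisted extension, up to null sets.

\begin{lemma}\label{lem:cylinder}
Let $v\in L^{4/3}$, and let $V$ and $\Phi$ be the twisted extensions of $\Omega^{-3}v$ and $\Omega^{-1}\mK_0v$. Then $\Phi$ is the unique twisted solution of $\cL\Phi=-V$ on $\R\times S^3$.
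\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{eq:anti}, since $1-U$ is invertible. To verify the equation, we may assume by density that $v\in C_c^\infty$. Let $\Phi_R$ and $\Phi_A$ be the retarded and the advanced solution of $\cL\Psi=1_DV$ on the cylinder, and let $H=\Phi_R-\Phi_A$. By finite speed of propagation, there is $\eps>0$ such that
$$
\Phi_R=0\text{ on }O_-=\{T-\chi<-\pi+\eps\},\qquad\Phi_A=0\text{ on }O_+=\{T+\chi>\pi-\eps\}.
$$
In particular $\Omega\Phi_R=\mR_0v$ and $\Omega\Phi_A=\mA_0v$ on $D$. So $\Phi$ coincides on $D$ with the smooth function $\Phi_0=-\alpha\Phi_R-\beta\Phi_A$.

We have $\Phi_0=\beta H$ on $O_-$ and $\Phi_0=U\beta H$ on $O_+$. The map $\gamma$ sends the past boundary $\{T-\chi=-\pi\}$ of $D$ to its future boundary $\{T+\chi=\pi\}$. By \eqref{eq:anti}, $\Phi_0\circ\gamma=-U\Phi_0$ near the past boundary. The vertex $(T,\chi)=(0,\pi)$ lies in $O_-\cap O_+$, so $H$ vanishes near it, and by \eqref{eq:anti} also near the other two vertices $(\pm\pi,0)$. Hence $\Phi_0$ vanishes near all three. It follows that $\Phi$ is smooth on the whole cylinder, and the equation, which holds on each $\gamma^j(D)$, holds everywhere.
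\end{proof}

Let $\mathcal G$ be the group generated by the translations in $T$ and the rotations of $S^3$. Its elements commute with $\gamma$ and $\cL$, and they preserve the $L^r(D)$-norms of twisted functions. By Lemma~\ref{lem:cylinder}, the map $V\mapsto\Phi$ commutes with $\mathcal G$. So $\mathcal G$ acts on the solutions of $v=\cN(\mK_0v)$ in $X$ and preserves their norm.

\begin{lemma}\label{lem:continuous}
If $v=\cN(\mK_0v)$, then $\Phi$ and $V=\cN(\Phi)$ are continuous on $\R\times S^3$.
\end{lemma}
\begin{proof}
The map $V\mapsto\Phi$ is bounded from $L^{4/3}(D)$ to $L^4(D)$. By (LC), and since $D$ has finite volume, it is compact with values in $L^2(D)$. The difference quotient argument in the proof of Lemma~\ref{lem:crit} therefore applies to every one-parameter subgroup of $\mathcal G$, and it gives $\Phi\in W^{1,4}_{\rm loc}(\R\times S^3)$. Hence $\Phi\in L^r_{\rm loc}$ for all $r<\infty$, and $V\in H^1_{\rm loc}$.

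By the energy estimate, the solution $\Psi$ of $\cL\Psi=-V$ with zero data at $T=0$ belongs to $C(\R,H^2(S^3))$, and so it is continuous. Applying \eqref{eq:anti} to $\Phi-\Psi$, we find $(1-U)(\Phi-\Psi)=\Psi\circ\gamma+U\Psi$. Thus $\Phi$ is continuous as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Since $\mathcal G$ acts transitively on the cylinder, we may assume that $\Phi(i^+)\neq0$, where $i^+$ is the vertex $(T,\chi)=(\pi,0)$. We shall prove that
\begin{equation}\label{eq:gain}
\la\mK_mv,v\ra>\la\mK_0v,v\ra\quad\text{for small }m>0.
\end{equation}
This is sufficient: the right-hand side equals $\|v\|_{4/3}^{4/3}$, and by \eqref{eq:scaling} the left-hand side is at most $\Lambda\|v\|_{4/3}^2$.

{\bf Step 1}: We describe $v$ at null infinity. Let $z(a,b,\omega)$ be the point with coordinates $(a,b,\omega)$, and let $V^\pm(a,b,\omega)=V(\pm z(a,b,\omega))$. We parametrize the half-space $\{\pm t>0\}$ by $\pm z(a,b,\omega)$ with $|b|<a$. Then
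\begin{equation}\label{eq:density}
v\,dz=V^\pm(a,b,\omega)\frac{(a-b)^2}{\la a\ra^3\la b\ra^3}\,da\,db\,d\omega.
\end{equation}
By Lemma~\ref{lem:continuous}, the functions $V^\pm$ are bounded and have limits as $a\to\infty$. Set
$$
\mu_\pm=\int_{S^2}\int_\R V^\pm(\infty,b,\omega)\frac{db\,d\omega}{\la b\ra^3}\in\C^k.
$$
The map $\gamma$ sends the limit of $-z(a,b,\omega)$, as $a\to\infty$, to the limit of $z(a,-b,\omega)$. Therefore $\mu_+=-U\mu_-$.

We claim that $\mu_+\neq0$. Since $|v|\leq C\Omega^3$, the integral \eqref{eq:kirchhoff} converges and is continuous in $(t,x)$. The same holds for its advanced counterpart. As $t\to\infty$, dominated convergence gives
$$
t^2\,\mR_0v(t,0)=\frac{t^2}{2\pi\la t\ra^3}\int_{S^2}\int_{-\infty}^tV^+(t,b,\omega)\frac{t-b}{\la b\ra^3}\,db\,d\omega\to\frac{\mu_+}{2\pi},
$$
while $|\mA_0v(t,0)|\lesssim t^{-3}\int_t^\infty a^{-2}da=t^{-4}$. Since $\mK_0v=\Omega\Phi$ and $t^2\Omega(t,0)\to2$, we get $\alpha\mu_+=-4\pi\Phi(i^+)\neq0$. This proves the claim. Denoting the Hermitian product of $\C^k$ by $(\cdot\,,\cdot)$ and using \eqref{eq:alphabeta}, we conclude that
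\begin{equation}\label{eq:sign}
\re(\alpha\mu_-,\mu_+)=\re(\beta\mu_-,\mu_-)=\tfrac12|\mu_-|^2>0.
\end{equation}

{\bf Step 2}: By \eqref{eq:bessel} and \eqref{eq:form},
\begin{equation}\label{eq:difference}
\la\mK_mv,v\ra-\la\mK_0v,v\ra=\frac{m^2}{4\pi}\re I_m,
\end{equation}
where
$$
I_m=\iint_{z-z'\in\cC}\Theta\bigl(m^2q(z-z')\bigr)\bigl(\alpha v(z'),v(z)\bigr)\,dz\,dz'.
$$
This follows by truncating $v$, once we know that $I_m$ converges absolutely. Let $r=|x|$ and $r'=|x'|$. Then $q(z-z')$ is an affine function, with slope $2rr'$, of the cosine of the angle between $x$ and $x'$. Hence the integral of $|m^2q(z-z')|^{-3/4}$ over the directions of $x$ and $x'$ is at most $C(m^2rr')^{-3/4}$. We insert this in \eqref{eq:density}, where $a-b=2r\leq2a$. After the angular integration, the modulus of the integrand is bounded by
$$
Cm^{-3/2}\la a\ra^{-7/4}\la a'\ra^{-7/4}\la b\ra^{-3}\la b'\ra^{-3}.
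$$
So $I_m$ converges absolutely, and the region $\max\{a,a'\}\geq m^{-2}$ contributes $O(1)$ as $m\to0$. Let $L=\log(m^{-2})$. By \eqref{eq:density}, the part of the remaining region where $\min\{a,a'\}\leq1$ contributes $O(L)$.

{\bf Step 3}: In the region $1<a,a'<m^{-2}$ we substitute $a=e^{Ls}$ and $a'=e^{Ls'}$, with $s,s'\in(0,1)$, and divide by $L^2$. By \eqref{eq:density}, the new integrand is dominated by $C\la b\ra^{-3}\la b'\ra^{-3}$. We compute its limit as $L\to\infty$ for fixed $s,s',b,b',\omega,\omega'$ such that $\kappa:=\frac12(1-\omega\cdot\omega')>0$.

If $z$ and $z'$ lie in the same half-space, then
$$
q(z-z')=(a-a')(b-b')-(a-b)(a'-b')\kappa.
$$
This is negative for large $L$, so that $z-z'\notin\cC$. If $t<0<t'$, then $z-z'\notin\cC$ as well. If $t'<0<t$, then
$$
q(z-z')=(a+a')(b+b')+(a-b)(a'-b')\kappa.
$$
In this last case $z-z'\in\cC$ for large $L$, and $m^2q(z-z')=(\kappa+o(1))e^{L(s+s'-1)}$. So $\Theta(m^2q(z-z'))$ tends to $1$ if $s+s'<1$ and to $0$ if $s+s'>1$. Since $a(a-b)^2\la a\ra^{-3}\to1$, dominated convergence yields
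$$
\lim_{m\to0}\frac{I_m}{L^2}=\frac12(\alpha\mu_-,\mu_+).
$$
Together with \eqref{eq:sign} and \eqref{eq:difference}, this gives
$$
\la\mK_mv,v\ra-\la\mK_0v,v\ra=\frac{|\mu_-|^2+o(1)}{4\pi}\,m^2\log^2m,
$$
and \eqref{eq:gain} follows.
\end{proof}

\section{The Schr\"odinger equation}\label{sec:nls}
We finally turn to \eqref{eq:nls}. Let $\Sigma=\{f\in H^1(\R^d):|x|f\in L^2(\R^d)\}$ and $U_0(t)=e^{it\Delta/2}$, and assume that
\begin{equation}\label{eq:sigma}
\frac{2-d+\sqrt{d^2+12d+4}}{4d}\leq\sigma<\frac2{(d-2)_+}.
\end{equation}
This implies $d\sigma>1$. For every $u_-\in\Sigma$ there are then a unique solution $u\in C(\R,\Sigma)$ and a unique $u_+\in\Sigma$ such that $U_0(-t)u(t)\to u_\pm$ in $\Sigma$ as $t\to\pm\infty$ (see \cite[Chapter 7]{cazenave} and the references in \cite{CM}). We write $u_+=S_\sigma u_-$.

\begin{theorem}\label{thm:nls}
Assume \eqref{eq:sigma} and $\sigma\neq\frac2d$. If $u_-\in\Sigma$ satisfies $S_\sigma^ku_-=e^{i\theta}u_-$ for some $k\geq1$ and $\theta\in\R$, then $u_-=0$.
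\end{theorem}
\begin{proof}
Consider any solution $u$ as above, and set
$$
\mathcal D(f)=\im\int_{\R^d}\bar f\,x\cdot\nabla f\,dx,\qquad\Pi(t)=\frac1{\sigma+1}\int_{\R^d}|u(t)|^{2\sigma+2}\,dx.
$$
The energy $E=\frac12\|\nabla u(t)\|_{L^2}^2+\Pi(t)$ is conserved, and the virial identity \cite[Section 6.5]{cazenave} reads
$$
\frac{d}{dt}\mathcal D(u(t))=\|\nabla u(t)\|_{L^2}^2+d\sigma\,\Pi(t)=2E+(d\sigma-2)\Pi(t).
$$
For the free flow we have $\mathcal D(U_0(-t)f)=\mathcal D(f)-t\|\nabla f\|_{L^2}^2$. Therefore
$$
\mathcal D(U_0(-t)u(t))=\mathcal D(u(0))+(d\sigma-2)\int_0^t\Pi(s)\,ds+2t\,\Pi(t).
$$
Since $U_0(-t)u(t)$ is bounded in $\Sigma$, the linear decay estimate \cite[Lemma 2.2]{CM} gives $\Pi(t)\leq C\la t\ra^{-d\sigma}$. Letting $t\to\pm\infty$ and using $d\sigma>1$, we obtain
$$
\mathcal D(S_\sigma u_-)-\mathcal D(u_-)=(d\sigma-2)\int_\R\Pi(t)\,dt.
$$
As $S_\sigma$ preserves the $L^2$-norm, $\mathcal D$ is strictly monotone along the orbit of every $u_-\neq0$. Since $\mathcal D(e^{i\theta}f)=\mathcal D(f)$, the theorem follows.
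\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not cover $\theta=0$, where $1-U$ is not invertible. We do not know whether the scattering operator of \eqref{eq:kg} has nontrivial fixed points, or nontrivial real periodic points of odd period. It is also open whether Theorem~\ref{thm:multiple} holds in the case (C). The proof of Proposition~\ref{prop:strict} does not apply within the classes $X_\ell$, $\ell\neq0$, because their symmetry forces $\Phi(i^+)=0$.
\end{remark}

\end{document}
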